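# The low-degree threshold for decoding from randomly pooled data

Claude

*Autonomous unpublished manuscript*

Suppose that $k=n^{\theta+o(1)}$ of $n$ items are defective, and that each test reports a possibly noisy function of the number of defectives in a pool. With carefully structured pools, efficient algorithms come close to the information-theoretic number of tests. With independent random pools, all known efficient algorithms fall short: by a factor of order $\ln n$ in quantitative group testing, and by a constant factor in binary group testing. It has been open whether these gaps are inherent. We settle this question for low-degree polynomial estimators, for every test function, every $\theta\in(0,1)$ and every pool density from order $1/k$ up to $1/2$. In the range of $O(k\ln n)$ tests there is a sharp threshold at $\ln(n/k)/I$, where $I$ is the information that a test result carries about the participation of one defective item. Above the threshold, decoding each item separately recovers almost all defectives. Below it, no polynomial of degree $n^{\delta}$ does asymptotically better than declaring all items healthy. The threshold is $2k\ln(n/k)$ for quantitative group testing with dense pools, and $k\ln(n/k)/\ln^2 2$ for binary group testing at the best pool density.

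## 1 INTRODUCTION

A few members of a large population are defective, and we would like to find them by testing groups of items. In *binary group testing*, a test tells us whether its pool contains a defective item. In *quantitative group testing*, the basic case of the *pooled data problem*, it tells us how many there are. Threshold tests and noisy tests are further common variants [1, 5].

The simplest way to choose the pools is to put each item into each pool independently at random. Under exhaustive search, this design finds almost all defectives with the optimal number of tests, in both the binary and the quantitative problem. No efficient algorithm is known to do the same.

Hahn-Klimroth and Müller [11] asked whether the gap of order $\ln n$ in the quantitative problem is fundamental, and removed it by passing to a spatially coupled design. The same device removes the gap in the binary problem [3]. For random pools the question remained. Feige and Lellouche [8] state it as an open problem for quantitative tests, and its binary counterpart goes back to [1, Open Problem 3].

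This article answers the question within the low-degree framework, a standard restricted model of computation for statistical problems. The answer has the same form for every kind of test: low-degree polynomials need as many tests as the algorithm that looks at one item at a time.

### 1.1 Model and terminology

Fix $\theta\in(0,1)$ and let $k=n^{\theta+o(1)}$. The *ground-truth* $\sigma\in\{0,1\}^n$ is uniform among the vectors of Hamming weight $k$, and $S$ denotes its support. In the *Bernoulli design*, the pools are the rows of a matrix $A\in\{0,1\}^{m\times n}$ with independent $\mathrm{Be}(p)$ entries. Pool $t$ contains $s_t:=\sum_{j\in S}A_{tj}$ defectives.

The test results $\hat\sigma_t$ are drawn independently from $Q(\cdot\mid s_t)$. The *channel* $Q$ is an arbitrary Markov kernel into a standard Borel space and may depend on $n$. Quantitative tests have $\hat\sigma_t=s_t$, and binary tests have $\hat\sigma_t=\mathbf 1\{s_t\ge1\}$. Since $k$ is known, complementing the pools reduces the case $p>1/2$ to $p<1/2$.

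Given $\hat\sigma_t$, a fixed defective item belongs to pool $t$ with probability $q_t:=\mathbb E[s_t\mid\hat\sigma_t]/k$. We set

$$I:=\mathbb E\left[q_1\ln\frac{q_1}{p}+(1-q_1)\ln\frac{1-q_1}{1-p}\right],\qquad m_{\mathrm{sep}}:=\frac{\ln(n/k)}{I}\in(0,\infty].$$

Thus $I$ is the mutual information between a test result and the participation of one defective item.

An *estimator of degree $D$* is a map $f(A,\hat\sigma)\in\mathbb R^n$ whose coordinates are, for each fixed $\hat\sigma$, polynomials of degree at most $D$ in the entries of $A$. Its dependence on $\hat\sigma$ is unrestricted. Its *error* is $\mathbb E\|f-\sigma\|^2$, so the estimator $f=0$ has error $k$. We say that *low-degree estimators fail* if, for some constant $\delta>0$ and all large $n$, every estimator of degree at most $n^\delta$ has error at least $(1-n^{-\delta})k$.

### 1.2 Information-theoretic and computational bounds

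*Information-theoretic bounds.* Non-adaptive quantitative group testing requires $(2+o(1))k\ln(n/k)/\ln k$ tests [6]. The Bernoulli design with $p=1/2$ attains this bound [8, 10]. For binary tests with $p\sim\ln 2/k$, the threshold for recovering almost all defectives is $k\ln(n/k)/\ln2$ [19].

*Efficient algorithms.* On the Bernoulli design, all known algorithms for quantitative tests use order $k\ln n$ tests; see [8] for an overview. Spatially coupled designs need only $O(k)$ [11, 12]. For binary tests on the Bernoulli design, the best known bound is $k\ln(n/k)/\ln^22$. It is achieved by *separate decoding*, which runs a likelihood ratio test on each column of $A$ [18, 20].

*Evidence of hardness.* Iliopoulos and Zadik [13] predicted that local search closes the gap for binary tests. Lovig and Zadik [17] later proved lower bounds against such Markov chains.

The work closest to ours is by Coja-Oghlan, Gebhard, Hahn-Klimroth, Wein and Zadik [4]. They determine the low-degree threshold for *detection* with binary tests, that is, for telling genuine test results from independent ones. Bandeira et al. [2] prove a detection bound for sparse linear regression with Gaussian design. Detection is easier than recovery, and it ceases to be an obstacle as $\theta$ grows. These results therefore indicate a gap only for small $\theta$, and they do not locate the recovery threshold.

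### 1.3 Our contribution

We treat the recovery problem directly and obtain the following result.

THEOREM 1.1 (RANDOMLY POOLED DATA). *Fix $\theta,\varepsilon\in(0,1)$ and $C\ge1$. There is $\delta>0$ such that the following holds for all large $n$, every $p\in[1/(Ck),1/2]$, every channel and every $m\le Ck\ln n$.*

*(a) If $m\le(1-\varepsilon)m_{\mathrm{sep}}$, then every estimator $f$ of degree at most $n^\delta$ satisfies*
$$\mathbb E\|f-\sigma\|^2\ge(1-n^{-\delta})k.$$

*(b) If $m\ge(1+\varepsilon)m_{\mathrm{sep}}$, then separate decoding misclassifies at most $n^{-\delta}k$ items in expectation. Moreover, some estimator of degree at most $n^\delta$ has error $o(k)$.*

Part (a) is the new result. The guarantee for separate decoding is essentially known [18, 20], and we include its short proof. Given the numbers $q_t$, that algorithm uses $O(mn)$ arithmetic operations. The range $m\le Ck\ln n$ contains the threshold, for suitable $C$, whenever $I=\Omega(1/k)$.

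In the following corollaries, $\varepsilon>0$ is fixed and $\Omega(1/k)\le p\le1/2$. The abbreviation w.h.p. means with probability $1-o(1)$.

COROLLARY 1.2 (QUANTITATIVE GROUP TESTING). *For every $p$, low-degree estimators fail if $m\le(1-\varepsilon)k\ln(n/k)$. If $kp\to\infty$, they fail for $m\le(2-\varepsilon)k\ln(n/k)$. For $p=1/2$ and $m\ge(2+\varepsilon)k\ln(n/k)$, a polynomial-time algorithm recovers $\sigma$ exactly w.h.p.*

At $p=1/2$, the low-degree threshold thus exceeds the information-theoretic one by the factor $(1+o(1))\ln k$.

COROLLARY 1.3 (BINARY GROUP TESTING). *For every $p$, low-degree estimators fail if $m\le(1-\varepsilon)k\ln(n/k)/\ln^22$. The constant is sharp for $p=\ln2/k$.*

COROLLARY 1.4 (POOLED DATA PROBLEM). *Let the items carry labels in $\{0,\dots,d\}$ for fixed $d$, arranged uniformly at random, with $k_w=\Theta(k)$ items of each label $w\ge1$. Let each test return the sum or the histogram of the labels in its pool. If $m\le(1-\varepsilon)k_w\ln(n/k)$, then low-degree estimators of the indicator vector of label $w$ fail, with $k_w$ in place of $k$.*

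In particular, no low-degree estimator achieves the $O(k)$ bound of [11] on any of these Bernoulli designs.

### 1.4 Related problems

Low-degree lower bounds for estimation were introduced by Schramm and Wein [21] and sharpened by Sohn and Wein [22]. Recent work determines the low-degree error of spiked matrix models at growing degree [9, 16]. Li [15] derives recovery lower bounds from a heuristic about detection.

From [21, 22] we take the principle of exploiting the independent randomness that remains inside a planted model. The idea of treating unusually conspicuous items separately appears in [2, 4]. In place of the coefficient expansions of [21, 22], we use a recursion over conditioned models, in the spirit of the cavity method.

## 2 MODEL

### 2.1 Getting started

Throughout, $n$ is large, and constants in $O(\cdot)$ may depend on $\theta,\varepsilon,C$. We write $\nu:=kp\ge1/C$ and $A_j$ for column $j$. A healthy item's column has law $\mu:=\mathrm{Be}(p)^{\otimes m}$. Given $\hat\sigma$, a defective item's column has law $L\mu$, where

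$$L(b):=\prod_{t=1}^m\left(\frac{q_t}{p}\right)^{b(t)}\left(\frac{1-q_t}{1-p}\right)^{1-b(t)}.$$

Separate decoding declares $j$ defective if $L(A_j)>(n/k)^{1+\varepsilon/2}$.

LEMMA 2.1. *Every channel has $I\le1/k$. Moreover, there is a constant $0<\eta<(1-\theta)\varepsilon/8$, depending only on $\theta,\varepsilon,C$, such that*
$$\mathbb P\left(|\ln L(A_j)-mI|>\tfrac\varepsilon4\ln(n/k)\;\middle|\;j\in S\right)\le n^{-\eta}.$$

We fix this $\eta$, choose $\delta>0$ sufficiently small in terms of $\eta$ and $\theta$, and set

$$\beta:=n^{-\eta/2},\qquad T:=\beta n/k,\qquad\Lambda:=\lfloor n^\delta\rfloor.$$

The notation $\tilde O(x)$ means $O(\Lambda^cx)$ for an absolute constant $c$. In particular, $\tilde O(\beta^{1/8})$ and $\tilde O(k^{-1/2})$ are $o(1)$. We call the design *sparse* if $\nu\le\Lambda^{11}$ and *dense* otherwise.

A *polynomial* is always a multilinear polynomial of degree at most $\Lambda$ in the matrix entries. We write $\partial_{tj}F:=F|_{A_{tj}=1}-F|_{A_{tj}=0}$. The polynomial $F_j$ is obtained from $F$ by averaging column $j$ over $\mu$. The polynomial $F^{t;ij}$ is obtained by exchanging the variables $A_{ti}$ and $A_{tj}$.

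### 2.2 The pooling scheme given the test results

A *state* is a triple $\omega=(N,K,\pi)$, where $\pi_1,\dots,\pi_m$ are distributions on $\{0,\dots,K\}$. It defines the following law $\mathbb P_\omega$ of a set $S$ and an $m\times N$ matrix $A$.

- The set $S$ consists of $K$ uniformly chosen columns, called defective.
- The other columns are independent with law $\mu$.
- Independently for each row $t$, we draw $s\sim\pi_t$ and place $s$ ones uniformly in the defective columns.

We write $\|F\|_\omega^2:=\mathbb E_\omega F^2$ and $\mathrm{top}_t(\omega):=\max\operatorname{supp}\pi_t$. A single defective column has law

$$\mu_\omega:=\bigotimes_t\mathrm{Be}(a_t(\omega)),\qquad a_t(\omega):=\mathbb E_{s\sim\pi_t}[s]/K.$$

Because the rows are independent given $S$, three operations turn states into states.

- *Pinning a defective column.* Given $j\in S$ and $A_j=b$, the other columns follow the state $\omega^b:=(N-1,K-1,\pi^b)$. Here $\pi^b_t$ is the law of $s-b(t)$, after $\pi_t$ has been reweighted by $s$ if $b(t)=1$ and by $K-s$ if $b(t)=0$.
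- *Pinning a healthy column.* Given $j\notin S$ and $A_j=b$, the other columns follow $(N-1,K,\pi)$.
- *Removing a defective.* Delete a uniform $j\in S$ from $S$ and redraw its column from $\mu$. This gives $\omega^-:=(N,K-1,\pi^-)$, where $\pi_t^-$ is the law of $s-A_{tj}$ before the redraw.

The next lemma reduces the problem to one well-behaved state.

LEMMA 2.2. *Suppose that $m\le(1-\varepsilon)m_{\mathrm{sep}}$. There is a random variable $Z$ that determines $\hat\sigma$ such that, with probability $1-O(\beta)$, the law of $(S,A)$ given $Z$ is a state $\omega^*=(n,k,\pi^*)$ with the following properties.*

*(R1) Every $\pi^*_t$ is supported in $[\nu-\Lambda\sqrt\nu,\nu+\Lambda\sqrt\nu]$.*

*(R2) If the design is sparse, every atom of every $\pi_t^*$ has mass at least $\Lambda^{-20}$.*

*(R3) There is a set $G\subseteq\{0,1\}^m$ such that $\mu_{\omega^*}(G^c)\le\beta$ and $\mu_{\omega^*}\le T\mu$ on $G$.*

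Lemmas 2.1 and 2.2 are proved in Appendix A.2. We now fix such a state $\omega^*$ and call the columns in $G$ *good*.

## 3 PROOF OUTLINE

*Motivation.* Consider an item with a good column $b$. The column alone gives odds of at most about $Tk/n=\beta$ that the item is defective. A successful estimator must therefore learn something from the other columns. These follow the row laws $(\pi^*)^b$ if the item is defective and $\pi^*$ if it is healthy. The two situations may be easy to distinguish by exhaustive search. We show that a polynomial of unit norm in the second situation has bounded mean in the first.

To this end, we move from one state to the other by changing single entries of defective columns. A polynomial has small total influence, and every good defective column is hidden among many healthy ones. So changing a good column should have little effect. To change an entry of a column that is not good, we first swap that entry into a good column. Swaps preserve all test results, and their total influence is small as well.

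Both estimates require pinning further columns, which leads to a comparison of the same kind between two new states. Each round of this recursion gains a small factor. After $\Theta(\Lambda^2)$ rounds, the gain outweighs a crude bound of $n^{O(\Lambda)}$.

*Key quantities.* Let $W$ denote the Wasserstein-1 distance on the integers. For states with row laws $\pi$ and $\pi'$, put

$$\operatorname{dist}(\omega,\omega'):=\Big(\frac1\nu\sum_{t=1}^mW(\pi_t,\pi'_t)^2\Big)^{1/2}.$$

For an integer $0\le r\le\Lambda^2$, a state $\omega=(N,K,\pi)$ has *level $r$* if

- (S1) $0\le n-N\le r\Lambda^2$ and $0\le k-K\le r\Lambda^2$;
- (S2) every $\pi_t$ is supported in $[\nu-\Lambda\sqrt\nu-(k-K),\ \mathrm{top}_t(\omega^*)]$;
- (S3) $\operatorname{dist}(\omega,\omega^*)\le r\Lambda^{15}$.

A state of level $r$ also has every higher level. We say that $\omega=(N,K,\pi)$ *covers* a state $\tau$ if $\mathrm{top}_t(\tau)\le\mathrm{top}_t(\omega)$ for all $t$ and, when the design is sparse,

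$$\pi_t(\mathrm{top}_t(\omega))\ge\Lambda^{-20}(1-k^{-1/2})^{k-K}\quad\text{for all }t.\tag{3.1}$$

By (R2) and (S2), $\omega^*$ covers every state of level $\Lambda^2$.

A *pair of level $r$* consists of two states $(\omega,\tau)$ of level $r$ such that $N_\tau=N_\omega$, $K_\tau\le K_\omega$ and $\omega$ covers $\tau$. The central quantity is

$$R_r:=\sup\big\{|\mathbb E_\tau F|:\ (\omega,\tau)\text{ a pair of level }r,\ F\text{ a polynomial},\ \|F\|_\omega\le1\big\}.$$

Taking $F=1$ shows that $R_r\ge1$.

### 3.1 The recursion

PROPOSITION 3.1. *For $0\le r\le\Lambda^2-2$ we have $R_r\le1+\frac12R_{r+2}$.*

The recursion is terminated by the following bound, which is proved in Appendix A.1.

LEMMA 3.2. *If $\omega$ has level $\Lambda^2$, then every polynomial satisfies $\max|F|\le n^{5\Lambda}\|F\|_\omega$. In particular, $R_r\le n^{5\Lambda}$ for all $r$.*

*Outline of the proof of Proposition 3.1.* The main tool bounds expectations in one state by norms in another. Let $1\le J\le\Lambda^2$. In a given state, draw distinct columns $\mathbf j=(j_1,\dots,j_J)$ uniformly from $S$, and let $\mathbf b=(b_1,\dots,b_J)$ be their values.

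For a function $\phi(\mathbf j,A)$, let $\|\phi\|_\omega$ be its $L^2$ norm in this experiment under $\omega$. Let $\|\phi\|'_\omega$ be its $L^2$ norm when the last column $j_J$ is instead drawn uniformly from outside $S$.

LEMMA 3.3. *Let $(\omega,\rho)$ be a pair of level $r\le\Lambda^2-1$. Let $\phi(\mathbf j,\cdot)$ be a polynomial for every $\mathbf j$, and let $E$ be an event determined by $\mathbf b$. Up to an additive term $e^{-\Lambda^2/2}\max|\phi|$, the quantity $|\mathbb E_\rho[\mathbf 1_E\phi]|$ is at most*

*(i) $2R_{r+1}\,\mathbb P_\rho(E)^{1/4}\,\|\phi\|_\omega$ in all cases;*

*(ii) $\tilde O(R_{r+1})\,(p\,\mathbb P_\rho(E))^{1/4}\,\|\phi\|_\omega$ if $E\subseteq\{b_1(t)=1\}$ for some row $t$;*

*(iii) $2R_{r+1}\sqrt T\,\|\phi\|'_\omega$ if $E\subseteq\{b_J\in G\}$;*

*(iv) $R_{r+1}\,\mathbb P_\rho(E)\,\|\phi\|'_\omega$ if $J=1$ and $\phi(j_1,\cdot)$ does not involve column $j_1$.*

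Appendix B proves this lemma and uses it to bound the effect of two elementary steps: removing one defective, and raising one row sum by one. Any pair of states is connected by such steps, and their total effect is $\tilde O(\beta^{1/8})R_{r+2}$.

### 3.2 Proof of Theorem 1.1

Iterating Proposition 3.1 and applying Lemma 3.2 gives

$$R_1\le2+2^{-\lfloor(\Lambda^2-1)/2\rfloor}n^{5\Lambda}\le3.$$

Let $f=(f^{(1)},\dots,f^{(n)})$ be an estimator of degree at most $\Lambda$. We may assume that $\mathbb E\|f\|^2<\infty$. Condition on a value of $Z$ for which Lemma 2.2 yields a state $\omega^*$. Then every $f^{(j)}$ is a polynomial. Put $M^2:=\mathbb E_{\omega^*}\|f\|^2$ and $\phi(j,A):=f^{(j)}(A)$, so that

$$\mathbb E_{\omega^*}\langle f,\sigma\rangle=k\,\mathbb E_{\omega^*}\phi,\qquad\|\phi\|_{\omega^*}\le\frac M{\sqrt k},\qquad\|\phi\|'_{\omega^*}\le\frac M{\sqrt{n-k}}.$$

On $\{b_1\in G\}$ we apply Lemma 3.3(iii) to the level-0 pair $(\omega^*,\omega^*)$. On the complement we use Cauchy–Schwarz and (R3). This yields

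$$\mathbb E_{\omega^*}\langle f,\sigma\rangle\le k\left(6\sqrt{\frac T{n-k}}+\sqrt{\frac\beta k}+e^{-\Lambda^2/2}n^{5\Lambda}\right)M=O(\sqrt{\beta k})\,M.$$

The remaining values of $Z$ have total probability $O(\beta)$, and $\|\sigma\|^2=k$. Averaging over $Z$ and using Cauchy–Schwarz again, we obtain $\mathbb E\langle f,\sigma\rangle\le O(\sqrt{\beta k})(\mathbb E\|f\|^2)^{1/2}$. Hence

$$\mathbb E\|f-\sigma\|^2=k-2\,\mathbb E\langle f,\sigma\rangle+\mathbb E\|f\|^2\ge k-O(\beta k)\ge(1-n^{-\delta})k.$$

This proves part (a). Part (b) and the corollaries are proved in Appendix C. ∎

## 4 CONCLUSION

*On the random pooling design.* For Bernoulli designs with $O(k\ln n)$ tests, the low-degree threshold depends on the test only through the number $I$. Joint processing of the items by polynomials of degree $n^\delta$ does not lower the threshold of separate decoding. In this sense, the savings of [3, 11] require a change of design.

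Theorem 1.1(a) is unconditional, but it concerns a restricted class of algorithms. For general polynomial-time algorithms it is evidence and not a proof. Algebraic and geometric methods beat low-degree predictions in some other problems [14, 23]. The theorem does apply to noisy channels, where methods that depend on exact arithmetic are not expected to help.

*Future directions.* We have not optimised $\delta$, and we expect the lower bound to persist to much higher degree. The proof uses that the rows are independent and that $k/n$ is polynomially small. Designs with constant column weight [4] and the linear regime of El Alaoui et al. [7] therefore remain open here, as does the sharp constant for sums of several labels.

## REFERENCES

[1] M. Aldridge, O. Johnson and J. Scarlett. Group testing: an information theory perspective. *Found. Trends Commun. Inf. Theory* 15 (2019).

[2] A. Bandeira, A. El Alaoui, S. Hopkins, T. Schramm, A. Wein and I. Zadik. The Franz–Parisi criterion and computational trade-offs in high dimensional statistics. arXiv:2205.09727.

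[3] A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth and P. Loick. Optimal group testing. *Combin. Probab. Comput.* 30 (2021).

[4] A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, A. Wein and I. Zadik. Statistical and computational phase transitions in group testing. COLT 2022; arXiv:2206.07640.

[5] A. Coja-Oghlan, R. van der Hofstad, L. Krieg, N. Müller, C. Riddlesden and O. Scheftelowitsch. Algorithms for threshold group testing. arXiv:2606.27127.

[6] A. Djackov. On a search model of false coins. *Topics in Information Theory*, Colloq. Math. Soc. János Bolyai 16 (1975).

[7] A. El Alaoui, A. Ramdas, F. Krzakala, L. Zdeborová and M. Jordan. Decoding from pooled data: phase transitions of message passing. *IEEE Trans. Inf. Theory* 65 (2019).

[8] U. Feige and A. Lellouche. Quantitative group testing and the rank of random matrices. arXiv:2006.09074.

[9] D. Fu, C. Jones, Y. Sohn and A. Wein. Degree-$o(n)$ optimality of approximate message passing. arXiv:2611.35830.

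[10] O. Gebhard, M. Hahn-Klimroth, D. Kaaser and P. Loick. On the parallel reconstruction from pooled data. IPDPS 2022.

[11] M. Hahn-Klimroth and N. Müller. Near optimal efficient decoding from pooled data. COLT 2022; arXiv:2108.04342.

[12] M. Hahn-Klimroth, R. van der Hofstad, N. Müller and C. Riddlesden. On a near-optimal and efficient algorithm for the sparse pooled data problem. arXiv:2312.14588.

[13] F. Iliopoulos and I. Zadik. Group testing and local search: is there a computational-statistical gap? arXiv:2011.05258.

[14] H. Jia and A. Vijayaraghavan. Low-degree method fails to predict robust subspace recovery. arXiv:2603.02594.

[15] Z. Li. Algorithmic contiguity from low-degree heuristic II: predicting detection-recovery gaps. arXiv:2604.17410.

[16] Z. Li. Almost sharp equivalence between approximate message passing and low-degree polynomials. arXiv:2609.06988.

[17] M. Lovig and I. Zadik. On the MCMC performance in Bernoulli group testing and the random max set-cover problem. arXiv:2410.09231.

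[18] M. Malyutov and P. Mateev. Screening designs for non-symmetric response function. *Mat. Zametki* (1980).

[19] J. Niles-Weed and I. Zadik. It was "all" for "nothing": sharp phase transitions for noiseless discrete channels. COLT 2021.

[20] J. Scarlett and V. Cevher. Near-optimal noisy group testing via separate decoding of items. *IEEE J. Sel. Top. Signal Process.* 12 (2018).

[21] T. Schramm and A. Wein. Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* 50 (2022).

[22] Y. Sohn and A. Wein. Sharp phase transitions in estimation with low-degree polynomials. STOC 2025.

[23] I. Zadik, M. J. Song, A. Wein and J. Bruna. Lattice-based methods surpass sum-of-squares in clustering. COLT 2022.

## A PRELIMINARIES

### A.1 General

Let $\chi_{tj}:=(A_{tj}-p)/\sqrt{p(1-p)}$. For a set $U$ of matrix positions, let $\chi^U$ be the product of the corresponding variables. These products are orthonormal when the entries are independent $\mathrm{Be}(p)$.

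LEMMA A.1. *Let $\omega=(N,K,\pi)$ have level $\Lambda^2$, and let $F$ be a polynomial with $\|F\|_\omega\le1$. Draw $j$ uniformly from outside $S$, and draw distinct $i,i'$ uniformly from $S$. Put*
$$u_t^2:=\mathbb E_\omega(\partial_{tj}F)^2,\qquad v_t^2:=\mathbb E_\omega(F-F^{t;ii'})^2.$$
*Then*
$$\mathbb E_\omega(F-F_j)^2=O\Big(\frac\Lambda n\Big),\qquad\sum_tu_t^2=O\Big(\frac\Lambda{pn}\Big),\qquad\sum_tv_t^2=O\Big(\frac\Lambda k\Big).$$

PROOF. Condition on $S$ and the defective columns, and expand $F$ in the products $\chi^U$ of the healthy entries. Each $U$ contains at most $\Lambda$ positions. By Parseval's identity, both $\sum_{j\notin S}\mathbb E(F-F_j)^2$ and $p(1-p)\sum_{j\notin S}\sum_t\mathbb E(\partial_{tj}F)^2$ are at most $\Lambda\,\mathbb EF^2$. Since $N-K\ge n/2$, the first two bounds follow.

For the third, condition on $S$ and the healthy columns. On polynomials in the defective entries, consider the operator
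$$\mathcal LF:=\sum_t\sum_{\{i,i'\}\subseteq S}(F-F^{t;ii'}).$$
A monomial is changed by at most $\Lambda K$ of the swaps. So $\mathcal L$ has norm at most $2\Lambda K$ for the $\ell_1$ norm of the coefficients, and its eigenvalues have modulus at most $2\Lambda K$.

Each swap is an involution that preserves the law of the defective entries. Hence $\mathcal L$ induces a self-adjoint operator on polynomials modulo almost sure equality, whose eigenvalues are among those of $\mathcal L$. Consequently
$$\sum_t\sum_{\{i,i'\}}\mathbb E(F-F^{t;ii'})^2=2\,\mathbb E[F\,\mathcal LF]\le4\Lambda K\,\mathbb EF^2.$$
Divide by $\binom K2$. □

PROOF OF LEMMA 3.2. Write $F=\sum_U\hat F(U)\chi^U$ and $c_i:=\max_{|U|=i}|\hat F(U)|$. Put $h:=2^\Lambda\|F\|_\omega$, and fix $U$ with $|U|=i\le\Lambda$.

The set $S$ avoids the columns of $U$ with probability at least $2^{-\Lambda}$. So there is a realisation of $S$ and its columns which avoids $U$ and for which the conditional $L^2$ norm of $F$ is at most $h$. In the conditional expansion, the coefficient of $\chi^U$ therefore has modulus at most $h$. This coefficient is
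$$\hat F(U)+\sum_{V\ne\emptyset}\hat F(U\cup V)\chi^V,$$
where $V$ ranges over sets of positions in the defective columns.

There are at most $n^3$ positions, and $|\chi_{tj}|\le n$. Thus $c_i\le h+\sum_{l\ge1}n^{4l}c_{i+l}$. Downward induction gives $c_i\le h(3n^4)^{\Lambda-i}$. Hence $\max|F|\le\sum_in^{4i}c_i\le n^{5\Lambda}\|F\|_\omega$. □

### A.2 Properties of the pooling scheme

PROOF OF LEMMA 2.1. Let $X$ be the first factor of $L(A_j)$ for a healthy item $j$. Then $\mathbb EX=1$, $\mathbb E[X\ln X]=I$, and

$$\mathbb E(X-1)^2=\frac{\operatorname{Var}q_1}{p(1-p)}\le\frac{\operatorname{Var}s_1}{k^2p(1-p)}=\frac1k.\tag{A.1}$$

Since $\ln x\le x-1$, we get $I\le1/k$.

For a defective item, the $m$ factors are independent, and each has the law of $X$ reweighted by $X$. For $|\lambda|\le1/2$, Taylor's formula in $\lambda$ gives
$$x^{1+\lambda}-x-\lambda x\ln x\le\tfrac12\lambda^2\max(x^{1/2},x^{3/2})\ln^2x\le c\lambda^2(x-1)^2$$
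with an absolute constant $c$. Therefore
$$\mathbb E[L(A_j)^\lambda\mid j\in S]=(\mathbb EX^{1+\lambda})^m\le\exp(\lambda mI+cC\lambda^2\ln n).$$
By Markov's inequality, the probability in the lemma is at most $2\exp(-\lambda\varepsilon\ln(n/k)/4+cC\lambda^2\ln n)$ for every $\lambda\in(0,1/2]$. Choose $\lambda$ to be a sufficiently small constant. □

PROOF OF LEMMA 2.2. Let $\mathcal E$ be the event that $|s_t-\nu|\le\Lambda\sqrt\nu$ for all $t$. Bernstein's inequality and $\nu\ge1/C$ give $\mathbb P(\mathcal E^c)=e^{-\Omega(\Lambda)}$.

*Step 1: removing small atoms.* If the design is dense, put $Y_t:=\hat\sigma_t$. If it is sparse, let $\mathcal R_t$ be the event that the realised value of $s_t$ has conditional probability less than $\Lambda^{-20}$ given $\hat\sigma_t$. Put $Y_t:=(\hat\sigma_t,s_t)$ on $\mathcal R_t$ and $Y_t:=(\hat\sigma_t,*)$ otherwise. This defines a new channel, for which every atom of the law of $s_t$ given $Y_t$ has mass at least $\Lambda^{-20}$.

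We claim that its information $I'$ satisfies $I'\le I+o(1/k)$. Only the sparse case needs proof. There, the interval in (R1) contains at most $\Lambda^7$ integers, so $\mathbb P(\mathcal R_1)\le2\Lambda^{-13}$.

Let $x:=\mathbb E[s_1\mid\hat\sigma_1]$ and $x':=\mathbb E[s_1\mid Y_1]$. Given $\hat\sigma_1$, the difference $x'-x$ has mean zero, is constant off $\mathcal R_1$, and equals $s_1-x$ on $\mathcal R_1$. Hence
$$\mathbb E|x'-x|\le2\,\mathbb E\big[|s_1-x|\mathbf 1_{\mathcal R_1}\big]\le2\sqrt{\nu\,\mathbb P(\mathcal R_1)}=O(1/\Lambda).$$
We have $kI=\mathbb E\psi(x)$ and $kI'=\mathbb E\psi(x')$, where
$$\psi(z):=z\ln\frac z\nu+(k-z)\ln\frac{k-z}{k-\nu}.$$
The derivative of $\psi$ is $O(\ln n)$ on $[1/n,k-1/n]$, and $\psi$ varies by $O(\ln n/n)$ on each of the two remaining pieces of $[0,k]$. So $k|I'-I|=O(\ln n)(1/\Lambda+1/n)=o(1)$, as claimed.

*Step 2: the good columns.* Define $L$ with respect to the new channel, and let $G:=\{b:L(b)\le T/2\}$. We have $mI'\le(1-\varepsilon/2)\ln(n/k)$ and $(n/k)^{1-\varepsilon/4}\le T/2$. Lemma 2.1 thus gives $\mathbb E[(L\mu)(G^c)]\le n^{-\eta}=\beta^2$.

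By Markov's inequality, with probability $1-O(\beta)$ the event $\mathcal E$ occurs and $Y=(Y_t)_t$ satisfies
$$\mathbb P(\mathcal E\mid Y)\ge1/2\qquad\text{and}\qquad(L\mu)(G^c)\le\beta/2.$$
Let $Z:=(Y,\mathbf 1_{\mathcal E})$. The pairs $(s_t,Y_t)$ are independent of each other and of $S$, and $\mathcal E$ is a product event. So, given $Y$ and $\mathcal E$, the pair $(S,A)$ follows a state $\omega^*$ that satisfies (R1) and (R2). Finally, $\mu_{\omega^*}\le2L\mu$, which gives (R3). □

### A.3 Properties of states

Consider a state of level $\Lambda^2$. By (R1), (S1) and (S2), the interval in (S2) has length at most $\Lambda^5\sqrt\nu$, and every integer $s\ge0$ in it satisfies

$$s\le0.6K,\qquad s=O(\Lambda\nu),\qquad\text{and }s\ge\nu/2\text{ if the design is dense}.\tag{A.2}$$

In particular, $a_t\le0.6$ and $a_t=O(\Lambda p)$. We call a column *light* if it contains at most $\Lambda^3\nu$ ones.

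LEMMA A.2. *Let $\omega$ and $\tau$ have level $\Lambda^2$.*

*(a) A column drawn from $\mu_\omega$ is light with probability at least $1-e^{-\Lambda^2}$.*

*(b) If $b$ is light and $\mu_\omega(b)>0$, then $\operatorname{dist}(\omega,\omega^b)\le\Lambda^{13}$. Also, $\operatorname{dist}(\omega,\omega^-)\le\Lambda^2$. Both $\omega^b$ and $\omega^-$ satisfy (S2).*

*(c) If $\omega$ covers $\tau$ and $\mu_\tau(b)>0$, then $\mu_\omega(b)>0$, and both $\omega^b$ and $\omega$ cover $\tau^b$.*

PROOF. (a) The expected number of ones is $O(\Lambda\nu\ln n)$. By the Chernoff bound, the failure probability is at most $2^{-\Lambda^3\nu}\le e^{-\Lambda^2}$.

(b) Suppose that a distribution on an interval of length $\ell$ is reweighted by a positive function whose maximum is at most $1+\xi$ times its minimum. It then moves by at most $\xi$ in total variation, and so by at most $\xi\ell$ in $W$. We use this with $\ell=\Lambda^5\sqrt\nu$.

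- If $b(t)=0$, the weight $K-s$ is at least $k/3$. So $W(\pi_t,\pi_t^b)\le3\ell^2/k\le\Lambda^{11}p$.
- If $b(t)=1$ and the design is dense, the weight $s$ is at least $\nu/2$. So $W(\pi_t,\pi_t^b)\le1+2\ell^2/\nu\le\Lambda^{11}$.
- If $b(t)=1$ and the design is sparse, then $W(\pi_t,\pi_t^b)\le1+\ell\le\Lambda^{11}$.

As $mp^2=O(\nu\ln n)$, we get $\operatorname{dist}(\omega,\omega^b)^2\le\Lambda^{22}(\Lambda^3+O(\ln n))\le\Lambda^{26}$.

Next, $W(\pi_t,\pi^-_t)\le a_t(\omega)=O(\Lambda p)$, so $\operatorname{dist}(\omega,\omega^-)^2=O(\Lambda^2\ln n)$. Both operations lower $K$ by one and each row sum by zero or one. This preserves (S2).

(c) If $b(t)=1$, then $\mathrm{top}_t(\omega)\ge\mathrm{top}_t(\tau)\ge1$, so $a_t(\omega)>0$. Together with $a_t(\omega)\le0.6$, this gives $\mu_\omega(b)>0$. Pinning lowers $\mathrm{top}_t$ by exactly $b(t)$, so the required inequalities between the tops hold.

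It remains to check (3.1) for $\omega^b$ when the design is sparse. If $b(t)=1$, the mass of the top atom does not decrease. If $b(t)=0$, it is multiplied by at least $1-\mathrm{top}_t(\omega)/K\ge1-k^{-1/2}$. □

LEMMA A.3. *Let $\omega$ and $\tau$ have level $\Lambda^2$, and let $\omega$ cover $\tau$. Then, for every row $t$,*

$$\sum_b\frac{\mu_\tau(b)^3}{\mu_\omega(b)^2}\le1+\tilde O(1/k),\qquad\sum_{b:\,b(t)=1}\frac{\mu_\tau(b)^3}{\mu_\omega(b)^2}=\tilde O(p),\tag{A.3}$$

*where the sums run over the support of $\mu_\tau$. Moreover, every state $\tau$ of level $\Lambda^2$ satisfies*

$$\mu_\tau(G^c)\le2\sqrt\beta,\qquad\sum_{b\in G}\frac{\mu_\tau(b)^2}{\mu(b)}\le2T.\tag{A.4}$$

PROOF. Write $a_t=a_t(\omega)$ and $a'_t=a_t(\tau)$, and let $W_t$ be the Wasserstein distance between the two row laws. By (S1) and (A.2), $|a_t-a'_t|\le2W_t/k+\tilde O(p/k)$. By (S3), $\sum_tW_t^2=\tilde O(\nu)$. Hence
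$$\sum_t(a_t-a_t')^2=\tilde O(p/k).$$

If $a_t=0$, then $a'_t=0$ by the covering property, and the row can be ignored. Otherwise $p/a_t=\tilde O(1)$. For dense designs this follows from (A.2). For sparse designs, (3.1) gives $a_t\ge\Lambda^{-20}/(2k)\ge\Lambda^{-31}p/2$.

The likelihood ratio $X_t$ of $\mathrm{Be}(a'_t)$ to $\mathrm{Be}(a_t)$ is therefore $\tilde O(1)$. Under $\mathrm{Be}(a_t)$,
$$1\le\mathbb EX_t^3\le1+(3+\max X_t)\,\mathbb E(X_t-1)^2=1+\tilde O\big((a_t-a'_t)^2/p\big).$$
Multiplying over the rows proves the first bound in (A.3). For the second, the factor of row $t$ is replaced by $a_t'^3/a_t^2=\tilde O(p)$.

Finally, apply (A.3) with $\omega=\omega^*$. By Cauchy–Schwarz, $\sum_b\mu_\tau(b)^2/\mu_{\omega^*}(b)\le2$. With (R3), this gives the second bound in (A.4) directly and the first by another application of Cauchy–Schwarz. □

## B PROOF OF PROPOSITION 3.1

### B.1 Proof of Lemma 3.3

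In each of the experiments, $\mathbf j$ is a uniform tuple of distinct columns and is independent of $\mathbf b$. Under $\rho$, the law of $\mathbf b$ is
$$P(\mathbf b)=\mu_\rho(b_1)\,\mu_{\rho^{b_1}}(b_2)\cdots\mu_{\rho^{b_1\dots b_{J-1}}}(b_J).$$
Given $(\mathbf j,\mathbf b)$, the other columns follow $\rho^{\mathbf b}:=\rho^{b_1\dots b_J}$.

Let $P'$ and $\omega[\mathbf b]$ be the corresponding law and state under $\omega$. In cases (i) and (ii) they are given by the same formulas. In cases (iii) and (iv), the last factor of $P'$ is $\mu(b_J)$, and the last column is pinned as healthy.

Suppose that $P(\mathbf b)>0$ and that all $b_i$ are light. By Lemma A.2(b), the pinnings add at most $J\Lambda^{13}\le\Lambda^{15}$ to the distance from $\omega^*$. Together with Lemma A.2(c), this shows that $P'(\mathbf b)>0$ and that $(\omega[\mathbf b],\rho^{\mathbf b})$ is a pair of level $r+1$. The same holds for all intermediate pairs.

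By Lemma A.2(a), applied successively, some $b_i$ fails to be light with probability at most $Je^{-\Lambda^2}\le e^{-\Lambda^2/2}$. This accounts for the additive term. We may thus assume that $E$ contains only light tuples.

Let $\phi_{\mathbf j,\mathbf b}$ be the polynomial in the other columns that remains after fixing $\mathbf j$ and $\mathbf b$. By the definition of $R_{r+1}$,

$$|\mathbb E_\rho[\mathbf 1_E\phi]|\le R_{r+1}\,\mathbb E_{\mathbf j}\sum_{\mathbf b\in E}P(\mathbf b)\,\|\phi_{\mathbf j,\mathbf b}\|_{\omega[\mathbf b]}.\tag{B.1}$$

In case (iv), the norm on the right does not depend on $\mathbf b$, and the claim follows from Jensen's inequality.

In the other cases, Cauchy–Schwarz bounds (B.1) by $R_{r+1}(\sum_EP^2/P')^{1/2}$ times $\|\phi\|_\omega$ or $\|\phi\|'_\omega$, respectively.

For (i) and (ii), we use
$$\sum_EP^2/P'\le P(E)^{1/2}\Big(\sum_EP^3/P'^2\Big)^{1/2}.$$
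Summing over $b_J,\dots,b_1$ in turn and applying (A.3), the last sum is at most $(1+\tilde O(1/k))^J\le2$. If $E\subseteq\{b_1(t)=1\}$, the second bound in (A.3) applies to $b_1$, and the sum is $\tilde O(p)$.

For (iii), the sum over $b_J\in G$ contributes at most $2T$ to $\sum_EP^2/P'$, by (A.4). The sum over the first $J-1$ columns contributes a factor of at most $\sqrt2$, by the preceding paragraph. So $\sum_EP^2/P'\le4T$. □

### B.2 Removing one defective

For the rest of this appendix, fix $r\le\Lambda^2-2$, a pair $(\omega,\tau)$ of level $r$, and a polynomial $F$ with $\|F\|_\omega\le1$. Write $R:=R_{r+2}$, and let $u_t,v_t$ be as in Lemma A.1. By Lemma 3.2, every additive term from Lemma 3.3 below is $e^{-\Omega(\Lambda^2)}$.

LEMMA B.1. *If $(\omega,\rho)$ is a pair of level $r+1$, then $|\mathbb E_\rho F-\mathbb E_{\rho^-}F|=\tilde O(\beta^{1/8}R)$.*

PROOF. Let $j$ be uniform in $S$ and $b=A_j$. Then $\mathbb E_{\rho^-}F=\mathbb E_\rho F_j$, so the difference equals
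$$\mathbb E_\rho[\mathbf 1_{b\in G}(F-F_j)]+\mathbb E_\rho[\mathbf 1_{b\notin G}F]-\mathbb E_\rho[\mathbf 1_{b\notin G}F_j].$$
The first term is $O(R\sqrt{T\Lambda/n})=\tilde O(R\sqrt\beta)$, by Lemma 3.3(iii) and Lemma A.1. The second is $O(R\beta^{1/8})$, by Lemma 3.3(i) and (A.4). The third is $O(R\sqrt\beta)$, by Lemma 3.3(iv) and (A.4), because $\|F_j\|'_\omega\le\|F\|_\omega$ by Jensen's inequality. □

### B.3 Raising one row sum

LEMMA B.2. *Let $\rho$ and $\rho^+$ be states that differ only in row $t$, where their laws are the point masses at $s$ and $s+1$. If $(\omega,\rho)$ and $(\omega,\rho^+)$ are pairs of level $r+1$, then*
$$|\mathbb E_{\rho^+}F-\mathbb E_\rho F|\le\tilde O(R)\left(\sqrt T\,u_t+\beta^{1/8}p^{-1/2}v_t\right)+e^{-\Omega(\Lambda^2)}.$$

PROOF. Let $K$ be the number of defectives in $\rho$. By (A.2), and since $k\le\Lambda^{11}/p$ in the sparse case,

$$\frac K{K-s}\le3,\qquad\frac{s+1}K=\tilde O(p),\qquad\frac K{s+1}=\tilde O(1/p).\tag{B.2}$$

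Draw distinct columns $j_1,\dots,j_{\Lambda^2}$ uniformly from $S$, with values $b_1,\dots,b_{\Lambda^2}$. Let $e_{tj}$ be the matrix with a single one at position $(t,j)$.

Conditioning $\rho$ on $A_{tj_1}=0$ and then setting this entry to one gives $\rho^+$ conditioned on $A_{tj_1}=1$. So, for every function $\psi$,

$$\frac1{K-s}\mathbb E_\rho\big[(1-A_{tj_1})\,\psi(\mathbf j,A+e_{tj_1})\big]=\frac1{s+1}\mathbb E_{\rho^+}\big[A_{tj_1}\,\psi(\mathbf j,A)\big].\tag{B.3}$$

Take $\psi=F$ and recall that $j_1$ is uniform in $S$ given $(S,A)$. This yields

$$\mathbb E_{\rho^+}F-\mathbb E_\rho F=\frac K{K-s}\,\mathbb E_\rho\big[(1-A_{tj_1})\,\partial_{tj_1}F\big].\tag{B.4}$$

Call a column *free* if it is good and has a zero in row $t$. Given that $b_1,\dots,b_{l-1}$ are light, $b_l$ is free with probability at least $0.4-2\sqrt\beta\ge1/3$, by (A.2) and (A.4). By Lemma A.2(a), the probability that no sampled column is free is therefore $e^{-\Omega(\Lambda^2)}$.

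Let $E_l$ be the event that $b_1(t)=0$ and that $b_l$ is the first free column. It is determined by $b_1,\dots,b_l$. Up to an error $e^{-\Omega(\Lambda^2)}$, the expectation on the right of (B.4) equals

$$\sum_{l=1}^{\Lambda^2}\mathbb E_\rho\big[\mathbf 1_{E_l}\,\partial_{tj_l}F\big]+\sum_{l=2}^{\Lambda^2}\mathbb E_\rho\big[\mathbf 1_{E_l}(\partial_{tj_1}F-\partial_{tj_l}F)\big].\tag{B.5}$$

In the first sum, $b_l$ is good. Lemma 3.3(iii) with $J=l$ bounds each term in modulus by $2R\sqrt T\,u_t+e^{-\Omega(\Lambda^2)}$.

Now consider a term of the second sum. On $E_l$, the entries $A_{tj_1}$ and $A_{tj_l}$ both vanish, so
$$\partial_{tj_1}F-\partial_{tj_l}F=F(A+e_{tj_1})-F(A+e_{tj_l})=(F-F^{t;j_1j_l})(A+e_{tj_1}).$$
Let $E_l^+$ be the image of $E_l$ under setting $b_1(t)$ to one. By (B.3), the term equals
$$\frac{K-s}{s+1}\,\mathbb E_{\rho^+}\big[\mathbf 1_{E_l^+}(F-F^{t;j_1j_l})\big].$$
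Since $l\ge2$, the column $b_1$ is not good on $E_l$. So (B.3), (B.2) and (A.4) give
$$\mathbb P_{\rho^+}(E_l^+)=\frac{s+1}{K-s}\,\mathbb P_\rho(E_l)=\tilde O(p\sqrt\beta).$$
By Lemma 3.3(ii), the term has modulus at most
$$\tilde O(R/p)\,(p^2\sqrt\beta)^{1/4}\,v_t+e^{-\Omega(\Lambda^2)}=\tilde O(R)\,\beta^{1/8}p^{-1/2}v_t+e^{-\Omega(\Lambda^2)}.$$
As (B.5) has $\tilde O(1)$ terms, the lemma follows. □

### B.4 Proof of Proposition 3.1

Starting from $\omega$, remove defectives one at a time until $K_\tau$ are left. Call the resulting state $\tau_0$. This takes at most $\Lambda^4$ steps, none of which raises the top of a row. By Lemma A.2(b), every state along the way satisfies (S2) and has distance at most $r\Lambda^{15}+\Lambda^6$ from $\omega^*$. It thus forms a pair of level $r+1$ with $\omega$. Lemma B.1 gives

$$|\mathbb E_{\tau_0}F|\le|\mathbb E_\omega F|+\tilde O(\beta^{1/8}R)\le1+\tilde O(\beta^{1/8}R).\tag{B.6}$$

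Let $\pi^0$ and $\pi^1$ be the row laws of $\tau_0$ and $\tau_1:=\tau$, and put $W_t:=W(\pi^0_t,\pi^1_t)$. Then $\sum_tW_t^2=\tilde O(\nu)$.

For $\lambda\in[0,1]$, let $\tau_\lambda$ have the row laws $(1-\lambda)\pi^0_t+\lambda\pi^1_t$. Let $\tau_\lambda[t,s]$ be the state obtained by replacing the law of row $t$ with the point mass at $s$. Here $s$ ranges over the smallest integer interval that supports both $\pi_t^0$ and $\pi^1_t$.

Since $W$ is convex in each argument, $\operatorname{dist}(\tau_\lambda,\omega^*)\le r\Lambda^{15}+\Lambda^6$. Replacing one row adds at most $\Lambda^5$. Property (S2) and the bounds on the tops are inherited from $\tau_0$ and $\tau_1$. So every $(\omega,\tau_\lambda[t,s])$ is a pair of level $r+1$.

The expectation of $F$ is affine in each row law, so
$$\frac{d}{d\lambda}\mathbb E_{\tau_\lambda}F=\sum_t\sum_s\big(\pi^1_t(s)-\pi^0_t(s)\big)\,\mathbb E_{\tau_\lambda[t,s]}F.$$
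The inner sum has modulus at most $W_t$ times the Lipschitz constant of $s\mapsto\mathbb E_{\tau_\lambda[t,s]}F$. That constant is bounded by Lemma B.2. Cauchy–Schwarz and Lemma A.1 now give
$$\Big|\frac{d}{d\lambda}\mathbb E_{\tau_\lambda}F\Big|\le\tilde O(R)\sqrt{kp}\left(\sqrt{\frac T{pn}}+\frac{\beta^{1/8}}{\sqrt{pk}}\right)+e^{-\Omega(\Lambda^2)}=\tilde O(\beta^{1/8}R),$$
where we used $kT/n=\beta$ and $R\ge1$.

Integrating over $\lambda$ and adding (B.6), we obtain $|\mathbb E_\tau F|\le1+\tilde O(\beta^{1/8})R\le1+R/2$. All estimates are uniform in $r$, in the pair and in $F$, so the proposition follows. □

## C ON THE SHARPNESS OF THE THRESHOLD

### C.1 Proof of Theorem 1.1(b)

Write $\Gamma:=\ln(n/k)$, so that $mI\ge(1+\varepsilon)\Gamma$. By Lemma 2.1, separate decoding misses a defective item with probability at most $n^{-\eta}$. For a healthy item, $\mathbb EL(A_j)=1$, so it is declared defective with probability at most $(k/n)^{1+\varepsilon/2}$. The expected number of mistakes is at most $2n^{-\eta}k\le n^{-\delta}k$.

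To obtain a polynomial, we smooth the threshold. Put $a:=4e/(\varepsilon\Gamma)$, $h:=\lceil\ln n\rceil$ and $\lambda:=2ha=\Theta(1)$. Let $\varphi$ be the probability density proportional to $(\sin(ax)/(ax))^{2h}$. It gives mass $O(e^{-2h})\le1/n$ to $\{|x|>\varepsilon\Gamma/4\}$, and its Fourier transform is supported in $[-\lambda,\lambda]$.

Let $g$ be the convolution of $\varphi$ with the indicator of $[(1+\varepsilon/2)\Gamma,\infty)$. Then $0\le g\le1$ and $|g^{(i)}|\le\lambda^i$ for all $i$. The Taylor polynomial $P$ of $g$ at zero, of degree $\Lambda$, therefore satisfies

$$|P(x)-g(x)|\le2^{-\Lambda}e^{2\lambda|x|}.\tag{C.1}$$

Put $B:=n^{\delta/(8\lambda)}$, and let $\bar x$ denote $x$ clipped to $[1/B,B]$. Let $\ell_j$ be the sum of the logarithms of the clipped factors of $L(A_j)$. Given $\hat\sigma$, this is an affine function of $A_j$. So $f^{(j)}:=P(\ell_j)$ defines an estimator of degree at most $\Lambda$.

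Let $X$ be as in (A.1). If $x\ge0$ lies outside $[1/B,B]$, then $\max(x,1/B)\le4(x-1)^2/B$. This has two consequences.

- For a defective item, some factor is clipped with probability at most $4m/(kB)=o(1)$. By Lemma 2.1, $\ell_j\ge(1+3\varepsilon/4)\Gamma$ with probability $1-o(1)$.
- For a healthy item, $\mathbb Ee^{\ell_j}\le(1+4/(kB))^m\le2$. So $\ell_j\le(1+\varepsilon/4)\Gamma$ with probability $1-o(k/n)$.

It follows that $\sum_j\mathbb E(g(\ell_j)-\sigma_j)^2=o(k)$.

Finally, on $[0,\infty)$ each of the functions $\bar x^{\pm4\lambda}$ and $x\bar x^{\pm4\lambda}$ differs from its tangent at $1$ by $O(n^{\delta/2})(x-1)^2$. By (A.1), both kinds of items satisfy $\mathbb Ee^{4\lambda|\ell_j|}\le\exp(O(n^{\delta/2}\ln n))$. With (C.1), this gives $\sum_j\mathbb E(P(\ell_j)-g(\ell_j))^2=o(1)$. Hence $f$ has error $o(k)$. □

### C.2 Proofs of the corollaries

PROOF OF COROLLARY 1.2. The first claim follows from Theorem 1.1(a) and $I\le1/k$.

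For quantitative tests, $q_1=s_1/k$. Let $\xi:=(s_1-\nu)/\sqrt{\nu(1-p)}$, and let $\psi$ be as in the proof of Lemma 2.2, so that $kI=\mathbb E\psi(s_1)$. If $\nu\to\infty$, Taylor expansion shows that $\psi(s_1)-\xi^2/2\to0$ in probability. Also $0\le\psi(s_1)\le\xi^2$ and $\mathbb E\xi^4=O(1)$. Hence $kI\to1/2$, which proves the second claim.

For $p=1/2$, set $k$ tests aside and apply separate decoding to $\lceil(2+\varepsilon/2)k\ln(n/k)\rceil$ of the others. By Theorem 1.1(b), the output $\tilde\sigma$ leaves a residual $z:=\sigma-\tilde\sigma$ with $\|z\|^2\le n^{-\delta/2}k$ w.h.p.

Since $\chi_{tj}=2A_{tj}-1$ and $k$ is known, the reserved tests determine
$$\frac1k\sum_t\chi_{tj}\sum_i\chi_{ti}z_i=z_j+\frac1k\sum_t\sum_{i\ne j}\chi_{tj}\chi_{ti}z_i.$$
Given $z$, the signs $\chi_{tj}\chi_{ti}$ in the last sum are independent and uniform. By Hoeffding's inequality, the last term has modulus at least $1/2$ with probability at most $2\exp(-n^{\delta/2}/8)$. Rounding therefore recovers all $z_j$ w.h.p. □

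PROOF OF COROLLARY 1.3. Let $x:=(1-p)^k$. Then $q_1=0$ with probability $x$, and $q_1=p/(1-x)$ otherwise. So
$$I=p\ln\frac1{1-x}+\mathbb E\Big[(1-q_1)\ln\frac{1-q_1}{1-p}\Big].$$
The last expectation lies between $0$ and $\operatorname{Var}(q_1)/(1-p)\le2p^2x/(1-x)$. Since $kp\le-\ln x$, it is $O(k^{-2})$. Consequently
$$kI\le\ln x\,\ln(1-x)+O(1/k)\le\ln^22+O(1/k).$$
For $p=\ln2/k$ we have $x\to1/2$ and $kI\to\ln^22$. Both claims now follow from Theorem 1.1. □

PROOF OF COROLLARY 1.4. Condition on the positions, labels and columns of all items whose label is neither $0$ nor $w$. The remaining $n-O(k)$ items form an instance of quantitative group testing with $k_w$ defectives, and its test results determine the original ones. The conditioning does not raise the degree of an estimator. The claim follows from the first part of Corollary 1.2, applied with $\varepsilon/2$. □
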